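\documentclass[preprint]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\m}{\mathbf}
\newcommand{\mt}{\wedge}
\newcommand{\jn}{\vee}
\newcommand{\ld}{{\backslash}}
\newcommand{\rd}{{/}}
\newcommand{\upset}{\mathord{\uparrow}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\begin{frontmatter}

\title{Semiconic Idempotent Logic:\\ A Short Proof of Beth Definability and Deductive Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fussner and Galatos proved that the variety of rigid conjunctive semiconic idempotent residuated lattices has the strong amalgamation property. The corresponding substructural logic therefore has the deductive interpolation property and the projective Beth definability property. We give a short proof of this theorem and of their amalgamation results for six subvarieties. Two observations replace most of the original argument. First, rigid skeletons can be amalgamated by merging them as linear orders, with no description of their subalgebras. Second, strong amalgamation passes from the conic algebras to the variety by one application of Zorn's Lemma, with no study of epimorphisms. All the structure theory that is needed is proved here. The only amalgamation theorems we assume are the classical ones for lattices, distributive lattices, and Heyting algebras.
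\end{abstract}

\end{frontmatter}

\section{Introduction}

Semiconic idempotent logic $\m{sCI}$ is a substructural logic in which neither exchange nor weakening is assumed. Its algebraic models include both Brouwerian algebras and idempotent residuated chains, and they were studied by Fussner and Galatos in \cite{FG1,FG2}. Deductive interpolation fails for $\m{sCI}$, but the main theorem of \cite{FG2} shows that two equational conditions restore it. Namely, the \emph{rigid conjunctive} conic idempotent residuated lattices have the strong amalgamation property, and so does the variety $\mathcal{R}$ that they generate. This gives deductive interpolation and projective Beth definability for a natural logic without exchange, and the proof adapts to several extensions of that logic. The purpose of the present paper is to obtain all of these positive results by a much shorter argument.

The proof in \cite{FG2} starts from the decomposition in \cite{FG1} of a conic algebra into blocks along a totally ordered skeleton. To amalgamate skeletons, it represents idempotent residuated chains by enhanced monoidal preorders, building on \cite{CZ2009,GJM2020}. It then classifies the one-generated $^\star$-involutive chains and shows that every $^\star$-involutive chain is a nested sum of these. To reach the variety, it combines an amalgamation criterion of Metcalfe, Montagna, and Tsinakis \cite{MMT2014}, a theorem of Campercholi on epimorphisms \cite{C2018}, and the equivalence of strong amalgamation with amalgamation plus epimorphism surjectivity. The later accounts in \cite{FMS,FS} also treat the chains through nested sums. The general transfer theorem for strong amalgamation in \cite{FM2024} also relies on \cite{C2018}.

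We replace both steps. For the first, rigidity is used only to show that a skeleton element outside a subalgebra has its inverses outside that subalgebra. Given this, two skeletons can simply be merged. Where the common subalgebra does not decide the order, we put the elements of the second algebra nearer to $1$. For the second step, we take a maximal pair of congruences that keeps two given elements apart. Idempotence yields a one-line patching formula, which forces both quotients to be conic.

Several ingredients are not new. The decomposition into blocks, the formulas for the operations, the use of the inverses as a Galois connection, the term that controls congruence filters, and the plan of treating blocks and skeletons separately all come from \cite{FG1,FG2}. We prove what we need of them, so no result of those papers is assumed. Merging cut by cut is the usual way to amalgamate linear orders. Forming an amalgam as a product of separating homomorphisms goes back to Gr\"atzer and Lakser \cite{GL1971}. Our maximal pair argument is in the spirit of Maksimova's proof for Heyting algebras \cite{Mak77}, and its patching step is an explicit form of the Chinese remainder argument for arithmetical varieties. The counterexamples to amalgamation in \cite{FG2} are independent of the positive results, and we do not revisit them.

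\paragraph{Outline of the paper} Section~\ref{sec:prelim} fixes terminology and states the results that we quote. Section~\ref{sec:structure} describes conjunctive conic idempotent residuated lattices as ordinal sums of lattices equipped with a Galois connection. Section~\ref{sec:skeletons} merges rigid skeletons. In Section~\ref{sec:amalgamation} we prove strong amalgamation for the conic algebras (Theorem~\ref{t:conic}) and for $\mathcal{R}$ (Theorem~\ref{t:main}). We then treat the subvarieties and draw the logical conclusions.

\section{Algebraic and logical preliminaries}\label{sec:prelim}

\subsection{Semiconic idempotent residuated lattices}

An algebra $\m A=(A,\mt,\jn,\cdot,\ld,\rd,1)$ is a \emph{residuated lattice} if it has a lattice reduct and a monoid reduct that are related by
\[ xy\le z \iff y\le x\ld z \iff x\le z\rd y. \]
Multiplication then preserves order and distributes over joins. The \emph{inverses} of $x$ are $x^r=x\ld 1$ and $x^\ell=1\rd x$. They satisfy $1^\ell=1^r=1$ and
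\[ y\le x^r \iff x\le y^\ell, \]
since both sides say that $xy\le 1$. Two self-maps of a poset that satisfy this equivalence form a \emph{Galois connection}. Equivalently, both maps reverse order, and $x\le x^{\ell r}$ and $x\le x^{r\ell}$ for all $x$. The \emph{mirror image} of a statement is obtained by reversing all products and interchanging $\ld$ with $\rd$ and $^r$ with $^\ell$.

We call $\m A$ \emph{idempotent} if it satisfies $xx=x$, and \emph{conic} if every element is \emph{negative} ($x\le1$) or \emph{positive} ($1\le x$). It is \emph{semiconic} if it lies in the variety generated by the conic residuated lattices. Conicity is preserved by homomorphic images, subalgebras, and ultraproducts. Hence, by J\'onsson's Lemma \cite{Jon67}, every semiconic idempotent residuated lattice is a subdirect product of conic idempotent ones. Put
\[ x^\star=x^\ell\mt x^r \qquad\text{and}\qquad \gamma(x)=x^{\ell r}\mt x^{r\ell}. \]
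Following \cite{FG2}, a semiconic idempotent residuated lattice is \emph{rigid} if it satisfies $x^{r\star\star}=x^r$ and $x^{\ell\star\star}=x^\ell$. It is \emph{conjunctive} if it satisfies $\gamma(x\mt y)=\gamma(x)\mt\gamma(y)$. We write $\mathcal R$ for the variety of those with both properties.

A \emph{congruence filter} of a residuated lattice is a lattice filter $F$ that contains $1$, is closed under products, and contains $x\ld (yx)$ and $(xy)\rd x$ for all $y\in F$ and all $x$. Write $x\equiv_F y$ when $x\ld y,\,y\ld x\in F$. The map $F\mapsto{\equiv_F}$ is an order isomorphism from congruence filters onto congruences, with inverse $\theta\mapsto\upset[1]_\theta$ \cite[Section~3.6]{GJKO2007}. In particular, a homomorphism is injective if it sends only $1$ to $1$.

\subsection{Amalgamation}

Let $\mathcal K$ be a class of algebras closed under isomorphisms. A \emph{V-formation} in $\mathcal K$ is a triple $(\m A,\m B,\m C)$ of members of $\mathcal K$ such that $\m A$ is a subalgebra of both $\m B$ and $\m C$, and $B\cap C=A$. Any two embeddings with a common domain take this form after renaming elements. An \emph{amalgam} is an algebra $\m D\in\mathcal K$ with embeddings $g\colon\m B\to\m D$ and $h\colon\m C\to\m D$ that agree on $A$. It is \emph{strong} if $g(b)=h(c)$ only when $b=c$, and in that case $g$ and $h$ may be taken to be inclusions. The class $\mathcal K$ has the \emph{(strong) amalgamation property} if each of its V-formations has a (strong) amalgam.

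A \emph{Brouwerian algebra} is a lattice with a designated greatest element and an operation $\Rightarrow$ such that $x\mt y\le z$ iff $y\le x\Rightarrow z$.

\begin{theorem}\label{t:classical}
Lattices and Brouwerian algebras have the strong amalgamation property. Distributive lattices have the amalgamation property.
\end{theorem}

For lattices see \cite{Jon56}, and for distributive lattices see \cite{Gr1978}. The Brouwerian case follows from strong amalgamation for Heyting algebras \cite{Mak77} (see also \cite{Pitts1983}) by adjoining the same new least element to all three algebras of a V-formation.

\subsection{The bridge theorems}

A variety $\V$ of residuated lattices is the equivalent algebraic semantics of a logic $\vdash_\V$. Here $\Gamma\vdash_\V\varphi$ means that every valuation in a member of $\V$ that makes all of $\Gamma$ positive makes $\varphi$ positive. The logic has the \emph{deductive interpolation property} if $\Gamma\vdash_\V\varphi$ implies $\Gamma\vdash_\V\Gamma'\vdash_\V\varphi$ for some set $\Gamma'$ of formulas in the variables common to $\Gamma$ and $\varphi$.

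Write $\Delta(\varphi,\psi)=\{\varphi\ld\psi,\psi\ld\varphi\}$. The \emph{projective Beth definability property} is the following statement about pairwise disjoint sets of variables $X\ne\emptyset$, $Y$, $Z$ and a set $\Gamma$ of formulas over $X\cup Y\cup Z$. If $\Gamma\cup\sigma[\Gamma]\vdash_\V\Delta(z,\sigma(z))$ for all $z\in Z$ and all substitutions $\sigma$ fixing $X$ pointwise, then for each $z\in Z$ there is a formula $\varphi_z$ over $X$ with $\Gamma\vdash_\V\Delta(z,\varphi_z)$.

Finally, $\V$ has the \emph{strong epimorphism-surjectivity property} if, for every subalgebra $\m A$ of any $\m B\in\V$ and every $b\in B\setminus A$, two homomorphisms from $\m B$ to some member of $\V$ agree on $A$ and differ at $b$. This property makes all epimorphisms surjective. It follows from strong amalgamation, applied to $\m B$ and a copy of $\m B$ over $\m A$.

\begin{theorem}\label{t:bridge}
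Let $\V$ be a variety of residuated lattices.
\begin{enumerate}
\item If $\V$ has the amalgamation property, then $\vdash_\V$ has the deductive interpolation property \textup{\cite[Theorem~22]{MMT2014}}.
\item If $\V$ has the strong epimorphism-surjectivity property, then $\vdash_\V$ has the projective Beth definability property \textup{\cite{H2000}}.
\end{enumerate}
\end{theorem}

\section{The structure of conjunctive conic idempotent residuated lattices}\label{sec:structure}

This section contains the part of the decomposition theory of \cite{FG1} that we use, with complete proofs.

\subsection{Skeletons and blocks}

The \emph{skeleton} of a conic idempotent residuated lattice $\m A$ is the set $A^i=\{x^\ell,x^r:x\in A\}$.

\begin{lemma}\label{l:basic}
Let $\m A$ be a conic idempotent residuated lattice and $x,y\in A$.
\begin{enumerate}
\item The product is given by
\begin{equation}\label{eq:P}\tag{P}
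xy=\begin{cases} x\mt y & \text{if } y\le x^r,\\ x\jn y&\text{otherwise.}\end{cases}
\end{equation}
\item Each element of $A^i$ is comparable with every element of $A$.
\item No element of $A$ lies strictly between $x^\ell$ and $x^r$.
\item $\gamma(x)$ is the least element of $A^i$ above $x$, and it has the same left and right inverses as $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $x\mt y=(x\mt y)^2\le xy\le (x\jn y)^2=x\jn y$. If $xy\le1$, then $xy=x(xy)\le x$ and $xy=(xy)y\le y$, so $xy=x\mt y$. Dually, $1\le xy$ gives $xy=x\jn y$. This proves \eqref{eq:P}. It also shows that any two negative elements commute, as do any two positive elements.

2. Suppose that $z$ is incomparable with $x^r$. Then $z$ and $x^r$ are both negative or both positive, so they commute. Since $z\not\le x^r$, we have $1\le xz$. Thus $x^r\le xzx^r=xx^rz\le z$, a contradiction. The claim for $x^\ell$ is the mirror image.

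3. If $x^r<z$, then $1\le xz$, and so $x^\ell\le x^\ell xz\le z$. This excludes $x^r<z<x^\ell$, and the mirror image excludes $x^\ell<z<x^r$.

4. By the Galois connection, $x^{\ell r}$ is the least right inverse above $x$, and $x^{r\ell}$ is the least left inverse above $x$. They are comparable by item 2, which gives the first claim. It follows that $x\le y^\ell$ iff $\gamma(x)\le y^\ell$. Hence $y\le x^r$ iff $y\le\gamma(x)^r$, and $x^r=\gamma(x)^r$. The same argument applies to $^\ell$.
\end{proof}

For $s\in A^i$, the \emph{block} of $s$ is $A_s=\gamma^{-1}(s)$. It is convex and closed under joins, and its greatest element is $s$. If $x\in A_s$, $y\in A_t$, and $s<t$, then $y\not\le s$, so $x\le s<y$. Thus $(A,\le)$ is the ordinal sum of its blocks along the chain $A^i$. In particular, $\m A$ is conjunctive iff every block is closed under meets.

\subsection{Block systems}

Let $S$ be a chain with a distinguished element $1$ and two self-maps $^\ell$ and $^r$. Let $L_s$, for $s\in S$, be pairwise disjoint lattices such that $s$ is the greatest element of $L_s$. Let $L$ be their ordinal sum. We call these data a \emph{block system} if:
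\begin{enumerate}
\item[(B1)] $^\ell$ and $^r$ form a Galois connection on $S$, and $1^\ell=1^r=1$;
\item[(B2)] for each $s\in S$, no element of $L$ lies strictly between $s^\ell$ and $s^r$;
\item[(B3)] for each $s\le 1$, $L_s$ is a Brouwerian algebra, with implication $\Rightarrow_s$.
\end{enumerate}
This notion combines the decomposition systems of \cite{FG1} with the idempotent Galois connections of \cite{FG2}. We extend the two maps to $L$ by putting $x^\ell=s^\ell$ and $x^r=s^r$ for $x\in L_s$.

\begin{lemma}\label{l:to system}
The skeleton and blocks of a conjunctive conic idempotent residuated lattice form a block system, in which $x\Rightarrow_s z=s\mt(x\ld z)$.
\end{lemma}

\begin{proof}
Only (B3) remains to be checked. Let $x,z\in A_s$ with $s\le1$, and put $w=s\mt(x\ld z)$. Then $z\le w\le s$, so $w\in A_s$. For $y\in A_s$ we have $x\mt y=xy$, so $x\mt y\le z$ iff $y\le w$.
\end{proof}

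\begin{lemma}\label{l:from system}
Given a block system, the product \eqref{eq:P} makes $L$ a conic idempotent residuated lattice with unit $1$ and inverses $^\ell$ and $^r$. Its residuals are given by
\begin{equation}\label{eq:R}\tag{R}
x\ld z=\begin{cases}
x^r\jn z&\text{if } x\le z,\\
x\Rightarrow_s z&\text{if } x\not\le z\text{ and } x,z\in L_s\text{ for some } s\le 1,\\
x^r\mt z&\text{otherwise,}
\end{cases}
\end{equation}
and by the mirror image of this formula.
\end{lemma}

\begin{proof}
Each $u\in S$ is comparable with every element of $L$, and for $x\in L_s$ we have $x\le u$ iff $s\le u$. Hence $^\ell$ and $^r$ form a Galois connection on $L$. Write $x\perp y$ for the equivalent conditions $y\le x^r$ and $x\le y^\ell$. This relation persists when either argument is decreased. Since $x\mt y$ lies in the block of $x$ or in the block of $y$, we also have
\begin{equation}\label{eq:prime}
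(x\mt y)\perp z \iff x\perp z\ \text{ or }\ y\perp z .
\end{equation}
The product is clearly idempotent, and $1$ is a unit because $1^\ell=1^r=1$. Interchanging $^\ell$ and $^r$ preserves the hypotheses and reverses the product, so mirror images of claims need no separate proof.

\emph{Associativity.} If $x\perp y$ and $y\perp z$, then $(xy)z$ and $x(yz)$ both equal $x\mt y\mt z$. If $x\not\perp y$ and $y\not\perp z$, then both equal $x\jn y\jn z$. The other two cases are mirror images, so suppose that $x\perp y$ and $y\not\perp z$. Then $xy=x\mt y$ and $yz=y\jn z$. Also $x\le y^\ell$ and $y^r<z$, so (B2) gives $x\le y^\ell\le z$.
\begin{itemize}
\item If $x\perp z$, then $x\le z^\ell<y$, and $x\perp(y\jn z)$. Thus $(xy)z=x\mt y\mt z=x$ and $x(yz)=x\mt(y\jn z)=x$.
\item If $x\not\perp z$, then $y\le x^r<z$, and $(x\mt y)\not\perp z$ by \eqref{eq:prime}. Thus $(xy)z=(x\mt y)\jn z=z$ and $x(yz)=x\jn y\jn z=z$.
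\end{itemize}

\emph{Residuation.} Let $x\le z$. By \eqref{eq:P}, $xy\le z$ iff $y\le x^r$ or $y\le z$. As $x^r$ and $z$ are comparable, this means $y\le x^r\jn z$. Now let $x\not\le z$ and $x\in L_s$. Then
\[ xy\le z\iff y\le x^r\ \text{ and }\ x\mt y\le z, \]
and there are three cases.
\begin{itemize}
\item If $1<s$, then $x^r\le1<x$, so the right side says that $y\le x^r\mt z$.
\item If $s\le1$ and $z\notin L_s$, then $z$ lies in a lower block. Hence $x\mt y\le z$ iff $y\le z$, and the right side again says that $y\le x^r\mt z$.
\item If $s\le 1$ and $z\in L_s$, then $x\mt y\le z$ iff $y\le x\Rightarrow_s z$. Indeed, this is (B3) for $y\in L_s$, both sides hold in lower blocks, and both fail in higher blocks. The condition $y\le x^r$ is then automatic, since $s\le1\le x^r$.
\end{itemize}
This proves \eqref{eq:R}. Taking $z=1$ gives $x\ld1=x^r$. Finally, $L$ is conic because $1\in S$.
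\end{proof}

Residuals are determined by the order and the product. So by Lemmas~\ref{l:basic}--\ref{l:from system}, formulas \eqref{eq:P} and \eqref{eq:R} hold in every conjunctive conic idempotent residuated lattice.

\section{Merging rigid skeletons}\label{sec:skeletons}

The next lemma is the only consequence of rigidity that the merge requires. It is implicit in the discussion of rigidity in \cite[Section~4]{FG2}.

\begin{lemma}\label{l:rigid}
Let $\m B$ be a rigid conic idempotent residuated lattice and $s\in B^i$. Then $s$ is an inverse of $s^r$ and an inverse of $s^\ell$. Hence a subalgebra that omits $s$ also omits $s^r$ and $s^\ell$.
\end{lemma}

\begin{proof}
Put $t=s^r$. If $t\le s^\ell$, then $t=s^\star$, and rigidity gives $s=t^\star\in\{t^\ell,t^r\}$. If $t\not\le s^\ell$, then $s\not\le t^r$. So $t^r<s\le t^\ell$, and $s=t^\ell$ by Lemma~\ref{l:basic}(3). The claim for $s^\ell$ is the mirror image.
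\end{proof}

Let $(\m A,\m B,\m C)$ be a V-formation of rigid conic idempotent residuated lattices. A skeleton is the set of fixed points of the term $\gamma$, so $B^i\cap A=C^i\cap A=B^i\cap C^i=A^i$. The inverses of $\m B$ and $\m C$ therefore combine to give self-maps $^\ell$ and $^r$ of $T=B^i\cup C^i$.

\begin{lemma}\label{l:merge}
The orders of $B^i$ and $C^i$ extend to a linear order on $T$ such that:
\begin{enumerate}
\item $^\ell$ and $^r$ form a Galois connection on $T$;
\item for each $s\in T$, no element of $T$ lies strictly between $s^\ell$ and $s^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the elements of $A^i$ \emph{old} and the other elements of $T$ \emph{new}. A new element $s$ determines a cut $\{a\in A^i:a<s\}$ of $A^i$. The new elements that determine a given cut form a \emph{gap}. Order $T$ by inserting each gap into $A^i$ at its cut. Within a gap, keep the orders of $B^i$ and $C^i$, and use the following rule:
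\begin{center}
below $1$, the elements of $B^i$ precede those of $C^i$;\\
above $1$, the elements of $C^i$ precede those of $B^i$.
\end{center}
This linear order extends both given orders. Two new elements share a gap iff no old element lies between them. By Lemma~\ref{l:rigid}, the inverses of a new element are new. They belong to the same algebra as that element and lie on the other side of $1$.

1. The inequalities $s\le s^{\ell r}$ and $s\le s^{r\ell}$ are inherited from $\m B$ and $\m C$. So it suffices to show that $^r$ reverses order, the case of $^\ell$ being the mirror image. Suppose instead that $s<t$ and $s^r<t^r$. Then $s$ and $t$ are new and come from different algebras. An old $a$ with $s<a<t$ would give $t^r\le a^r\le s^r$. An old $a$ with $s^r<a<t^r$ would give $t\le a^\ell<s$. Each of these inequalities is computed within $\m B$ or within $\m C$, and both conclusions are false. Hence $s,t$ share a gap, and $s^r,t^r$ share a gap on the other side of $1$. The rule orders the two algebras oppositely in these two gaps, so $t^r<s^r$, a contradiction.

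2. If $s$ is old, apply Lemma~\ref{l:basic}(3) in both $\m B$ and $\m C$. Suppose that $s$ is new, say $s\in B^i$. No element of $B^i$ lies strictly between $s^\ell$ and $s^r$, so these are new elements of $B^i$ in the same gap. The rule puts no element of $C^i$ between two such elements. The same argument works for $s\in C^i$.
\end{proof}

\section{Amalgamation}\label{sec:amalgamation}

\subsection{Strong amalgamation for the conic algebras}

\begin{theorem}\label{t:conic}
The rigid conjunctive conic idempotent residuated lattices have the strong amalgamation property.
\end{theorem}

\begin{proof}
Let $(\m A,\m B,\m C)$ be a V-formation of such algebras, and order $T=B^i\cup C^i$ as in Lemma~\ref{l:merge}. For new $s$, let $D_s$ be the block of $s$ in the algebra that contains $s$. For old $s$, the blocks $(A_s,B_s,C_s)$ form a V-formation of lattices. If $s\le1$, they form a V-formation of Brouwerian algebras by Lemma~\ref{l:to system}. By Theorem~\ref{t:classical}, there is a lattice $D_s$ (a Brouwerian algebra, if $s\le 1$) that has $B_s$ and $C_s$ as subalgebras. We take $D_s$ to be generated by $B_s\cup C_s$. Then $s$ is its greatest element, and $D_s=\{s\}$ whenever $B_s=C_s=\{s\}$. Blocks of $\m B$ and $\m C$ with different indices are disjoint, so we may choose the $D_s$ pairwise disjoint. Let $D$ be their ordinal sum along $T$.

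Conditions (B1) and (B3) hold by construction. For (B2), suppose that $\{s^\ell,s^r\}=\{u,v\}$ with $u<v$. By Lemma~\ref{l:merge}(2), an element of $D$ strictly between $u$ and $v$ must belong to $D_v\setminus\{v\}$. By Lemma~\ref{l:basic}(3), $B_v=\{v\}$ if $s\in B^i$, and $C_v=\{v\}$ if $s\in C^i$. If $s$ is old, both statements apply. If $s$ is new, then so is $v$, and $D_v$ is the block of $v$ in the algebra containing $s$. In either case $D_v=\{v\}$, as required.

Lemma~\ref{l:from system} now gives a conic idempotent residuated lattice $\m D$. Its skeleton is $T$, since all its inverses lie in $T$ and each element of $T$ is an inverse in $\m B$ or $\m C$. By Lemma~\ref{l:basic}(4), its blocks are the lattices $D_s$, so $\m D$ is conjunctive. It is rigid because $s^{\star\star}=s$ for all $s\in T$. The inclusions of $B$ and $C$ into $D$ preserve $\mt$, $\jn$, $1$, both inverses, and the operations $\Rightarrow_s$. By \eqref{eq:P} and \eqref{eq:R}, they are embeddings of residuated lattices.
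\end{proof}

\subsection{Strong amalgamation for the variety}

Neither rigidity nor conjunctivity is needed for the passage to the variety. Following \cite{FG1}, consider the term
\[ \tau(x)=1\mt x\mt x^{\ell\ell}\mt x^{rr}. \]
It preserves order, satisfies $\tau(x)\le 1\mt x$, and takes the value $1$ on positive elements. In a conic algebra, one of $x$ and $x^r$ is positive. Therefore all semiconic idempotent residuated lattices satisfy
\begin{equation}\label{eq:join}
\tau^m(x)\jn\tau^n(x^r)=1\qquad(m,n\ge1).
\end{equation}

\begin{lemma}\label{l:filters}
In a semiconic idempotent residuated lattice, a lattice filter $F$ containing $1$ is a congruence filter iff it is closed under $\tau$.
\end{lemma}

\begin{proof}
If $F$ is a congruence filter and $y\in F$, then $1\mt y\equiv_F1$. So $\tau(y)\ge\tau(1\mt y)\equiv_F\tau(1)=1$, and $\tau(y)\in F$.

For the converse, $F$ is closed under products because $x\mt y\le xy$. It remains to show that $x\,\tau(y)\le yx$. Indeed, this gives $\tau(y)\le x\ld(yx)$, and its mirror image gives $\tau(y)\le (xy)\rd x$. We may check the inequality in a conic algebra. If $x\not\le y^r$, then $yx=y\jn x\ge x\ge x\,\tau(y)$. If $x\le y^r$, then $x\,\tau(y)\le y^ry^{rr}\le1$, so $x\,\tau(y)=x\mt\tau(y)\le x\mt y=yx$.
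\end{proof}

\begin{lemma}\label{l:separate}
Let $(\m A,\m B,\m C)$ be a V-formation of semiconic idempotent residuated lattices, and let $b\in B$ and $c\in C$ be distinct. There are congruences $\theta$ of $\m B$ and $\psi$ of $\m C$ such that $\m B/\theta$ and $\m C/\psi$ are conic and:
\begin{enumerate}
\item $\theta\cap A^2=\psi\cap A^2$;
\item no $a\in A$ satisfies $b\mathrel{\theta}a\mathrel{\psi}c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity congruences satisfy conditions 1 and 2, and these conditions are preserved by unions of chains. By Zorn's Lemma there is a maximal pair $(\theta,\psi)$ satisfying them. By condition 1, we may regard $\m B/\theta$ and $\m C/\psi$ as a V-formation over $\m A/(\theta\cap A^2)$. By condition 2, the images of $b$ and $c$ are distinct in it. Passing to this V-formation, we may assume that $\theta$ and $\psi$ are the identity congruences. Maximality then has the following consequence.
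\begin{quote}
$(*)$ If $F$ and $G$ are congruence filters of $\m B$ and $\m C$ with $F\cap A=G\cap A$ and $F\neq\upset1$, then $b\equiv_F a\equiv_G c$ for some $a\in A$.
\end{quote}
We show that $\m B$ is conic. The proof for $\m C$ is symmetric.

Suppose that $x\in B$ is incomparable with $1$. By Lemma~\ref{l:filters},
\[ F_1=\upset\{\tau^n(x):n\ge1\}\qquad\text{and}\qquad F_2=\upset\{\tau^n(x^r):n\ge1\} \]
are congruence filters of $\m B$. Neither equals $\upset 1$, since $x\in F_1$ and $x^r\in F_2$ are not positive. On the other hand, $F_1\cap F_2=\upset1$ by \eqref{eq:join}. For $i=1,2$, let $G_i$ be the upward closure of $F_i\cap A$ in $\m C$. By Lemma~\ref{l:filters} it is a congruence filter, and $G_i\cap A=F_i\cap A$. So $(*)$ gives $a_i\in A$ with
\[ b\equiv_{F_i}a_i\equiv_{G_i}c. \]

Choose $e_i\in F_i\cap A$ below $1\mt(a_i\ld c)\mt(c\ld a_i)$. Then $a_ie_i\le c$ and $ce_i\le a_i$. Multiplying on the right by the idempotent $e_i$ gives $a_ie_i=ce_i$. The element $e_1\jn e_2$ is negative and lies in $F_1\cap F_2$, so it equals $1$. Therefore
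\[ c=c(e_1\jn e_2)=a_1e_1\jn a_2e_2\in A. \]
Since $\equiv_{F_i}$ and $\equiv_{G_i}$ agree on $A$, we get $b\equiv_{F_i}c$ for both $i$. As $F_1\cap F_2=\upset1$, it follows that $b=c$, a contradiction.
\end{proof}

\begin{theorem}\label{t:transfer}
Let $\V$ be a variety of semiconic idempotent residuated lattices. If the class of conic members of $\V$ has the (strong) amalgamation property, then so does $\V$.
\end{theorem}

\begin{proof}
Let $(\m A,\m B,\m C)$ be a V-formation in $\V$. For each $(b,c)\in B\times C$ with $b\neq c$, amalgamate the two conic quotients given by Lemma~\ref{l:separate} over the common image of $\m A$. This yields $\m D_{bc}\in\V$ and homomorphisms $g_{bc}\colon\m B\to\m D_{bc}$ and $h_{bc}\colon\m C\to\m D_{bc}$ that agree on $A$. By condition 2 of that lemma, $g_{bc}(b)\ne h_{bc}(c)$ whenever $b$ or $c$ lies in $A$, and also whenever the amalgam is strong.

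Let $\m D$ be the product of the $\m D_{bc}$, with induced homomorphisms $g\colon\m B\to\m D$ and $h\colon\m C\to\m D$. These agree on $A$. If $b\ne1$, then $g(b)\ne h(1)=1$, so $g$ is injective. Likewise $h$ is injective. If all the chosen amalgams are strong, then $g(b)\ne h(c)$ whenever $b\ne c$, so $\m D$ is a strong amalgam.
\end{proof}

Theorems~\ref{t:conic} and \ref{t:transfer} together give the main theorem of \cite{FG2}.

\begin{theorem}\label{t:main}
The variety $\mathcal R$ of rigid conjunctive semiconic idempotent residuated lattices has the strong amalgamation property. In particular, its epimorphisms are surjective.
\end{theorem}

\subsection{Subvarieties}

Six further varieties are treated in \cite{FG2}. We keep the names used there.
\begin{itemize}
\item $\mathcal{ISL}^\star$ consists of the subdirect products of idempotent residuated chains satisfying $x^{\star\star}=x$.
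\item $\mathcal{CR}$ consists of the commutative conjunctive semiconic idempotent residuated lattices.
\item $\mathcal{SGSM}$ consists of the commutative semiconic idempotent residuated lattices satisfying $(x\jn1)^{\star\star}=x\jn1$. These are the semiconic generalized Sugihara monoids of \cite{C2020}.
\item $\mathcal{CSGSM}$ consists of the members of $\mathcal{SGSM}$ satisfying $1\le x^{\star\star}\jn(x^{\star\star}\ld x)$. Its strong amalgamation property was first obtained in \cite{C2020}.
\item $\mathcal{DR}$ and $\mathcal{DCR}$ consist of the distributive members of $\mathcal R$ and $\mathcal{CR}$.
\end{itemize}

\begin{theorem}\label{t:subvarieties}
The varieties $\mathcal{ISL}^\star$, $\mathcal{CR}$, $\mathcal{SGSM}$, and $\mathcal{CSGSM}$ have the strong amalgamation property. The varieties $\mathcal{DR}$ and $\mathcal{DCR}$ have the amalgamation property.
\end{theorem}

\begin{proof}
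By Theorem~\ref{t:transfer}, it suffices to treat conic members. We first describe those of the first four varieties.

In a conic algebra, $x^{\star\star}$ lies in the skeleton. So the conic members of $\mathcal{ISL}^\star$ are exactly the conic members of $\mathcal R$ whose blocks are all trivial.

In a commutative algebra, $x^\ell=x^r=x^\star$. Hence $\gamma(x)=x^{\star\star}$, and rigidity is automatic. Conversely, if $^\ell$ and $^r$ agree on the skeleton of a conic algebra, then \eqref{eq:P} is commutative. So the conic members of $\mathcal{CR}$ are the conic members of $\mathcal R$ in which $^\ell$ and $^r$ agree on the skeleton.

In a commutative conic algebra, the identity defining $\mathcal{SGSM}$ says that $A_s$ is trivial for all $s>1$. Such an algebra is conjunctive. Indeed, if $x,y\le1$ lie in the same block, then
\[ (x\mt y)^r=(xy)^r=y\ld x^r=y\ld y^r=(yy)^r=y^r, \]
so $x\mt y$ lies in that block too. For $x\in A_s$, Lemma~\ref{l:basic}(2) shows that $1\le s\jn(s\ld x)$ iff $1\le s$ or $x=s$. So the additional axiom of $\mathcal{CSGSM}$ says that $A_s$ is trivial for all $s<1$.

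The construction in Theorem~\ref{t:conic} preserves all of these conditions. The inverses on $T$ are those of $\m B$ and $\m C$, and $D_s$ is trivial whenever the blocks from which it is built are trivial. This proves the first assertion.

For the second, recall that an ordinal sum of lattices is distributive iff each summand is, and that Brouwerian algebras are distributive. Repeat the proof of Theorem~\ref{t:conic} with one change. For old $s>1$, let $D_s$ be an amalgam of $(A_s,B_s,C_s)$ in distributive lattices, generated by the images of $B_s$ and $C_s$. These images may overlap in more than $A_s$. This affects neither the verification of (B1)--(B3) nor the proof that $\m B$ and $\m C$ embed into $\m D$. Thus $\m D$ is a distributive amalgam, and it is commutative if $\m B$ and $\m C$ are.
\end{proof}

The logical results of \cite{FG2} now follow from Theorems~\ref{t:bridge}, \ref{t:main}, and \ref{t:subvarieties}.

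\begin{theorem}
If $\V$ is one of $\mathcal R$, $\mathcal{ISL}^\star$, $\mathcal{CR}$, $\mathcal{SGSM}$, and $\mathcal{CSGSM}$, then $\vdash_\V$ has both the deductive interpolation property and the projective Beth definability property. If $\V$ is $\mathcal{DR}$ or $\mathcal{DCR}$, then $\vdash_\V$ has the deductive interpolation property.
\end{theorem}

\end{document}
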